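\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\bA}{\overline{A}}
\DeclareMathOperator{\Bl}{Bl}
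\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\title[A non-symplectic moduli space for every polarization]{A non-symplectic moduli space on generalized Kummer varieties for every polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian surface and $n\geq2$. Krug, Reede and Zhang found the blowup of the dual surface in a point as a connected component of a moduli space of bundles on the generalized Kummer variety $K_n(A)$, for polarizations close to the Hilbert--Chow boundary of the ample cone. We show that it is a connected component for every polarization. For an explicit range of polarizations we show that it is the whole Gieseker moduli space.
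\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Background and motivation}

Moduli spaces of stable sheaves on K3 and abelian surfaces are smooth and symplectic. On hyperk\"ahler varieties of higher dimension much less is known; see the surveys \cite{BMS,OG}. Many of the known examples come from tautological bundles and their variants \cite{Wa,St,RZ,KRZ1,KRZ2}. Their stability is proved first for a nef class pulled back from a symmetric product, and then for nearby ample classes. A computation of tangent spaces then identifies a connected component of the moduli space.

This leaves two questions open. Does the component survive in the rest of the ample cone? Does the moduli space have other components? We study both for the non-symplectic example of \cite{KRZ1}.

\subsection{Approach and main result}

Let $A$ be an abelian surface, $n\geq2$, $N=n+1$ and $X=K_n(A)\subset A^{[N]}$. We write $L^{(n)}$ for the tautological bundle of $L\in\hA=\Pic^0(A)$, and $\bA=\Bl_o\hA$ for the blowup at the origin. We have $\NS(X)=\NS(A)\oplus\ZZ\delta$, where $2\delta$ is the class of the Hilbert--Chow divisor. Every ample class has the form $H=h-t\delta$ with $h$ ample on $A$ and $t>0$. Let $\cM_H$ be the moduli space of Gieseker $H$-semistable sheaves with Chern character $\ch(\cO_A^{(n)})\in\Ho^*(X,\mathbb Q)$. Our starting point is the following result, which builds on \cite{St,RZ}.

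\begin{theorem}[Krug--Reede--Zhang \cite{KRZ1}]\label{thm:KRZ}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item We have $\cO_A^{(n)}=\cO_X\oplus Q$ with $h^1(Q)=2$. There is a family $(F_y)_{y\in\bA}$ of pairwise non-isomorphic vector bundles on $X$ with $\dim\Ext^1(F_y,F_y)=2$. It consists of the bundles $L^{(n)}$ for $L\neq\cO_A$ and, over the exceptional curve, of the non-split extensions of $\cO_X$ by $Q$.
\item Given ample classes $h$ on $A$ and $D$ on $X$, this family is a connected component of $\cM_{h+\epsilon D}$ for all sufficiently small $\epsilon>0$.
\end{enumerate}
\end{theorem}

We use part (i), and strengthen part (ii) as follows.

\begin{theorem}\label{thm:main}
Let $A$ be any abelian surface, $n\geq2$, and let $H=h-t\delta$ be any polarization of $K_n(A)$.
\begin{enumerate}[label=(\roman*)]
\item The bundle $Q$ and all the bundles $F_y$ are slope stable with respect to $H$.
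\item The classifying morphism embeds $\Bl_o\hA$ as a connected component of $\cM_H$.
\item Assume that
\begin{equation}\label{eq:range}
h^2\geq4N^3t^2\qquad\text{and}\qquad h\cdot C\geq2Nt\quad\text{for every curve }C\subset A.
\end{equation}
Then every slope semistable torsion free sheaf with Chern character $\ch(\cO_A^{(n)})$ is one of the $F_y$. In particular $\cM_H\cong\Bl_o\hA$ as schemes.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:range} holds if $h$ is integral and $2N^3t^2\leq1$. It also holds for $h+\epsilon D$ when $\epsilon$ is small. Thus an entire Gieseker moduli space on a hyperk\"ahler variety can be smooth with non-trivial canonical bundle. We do not know whether $\cM_H$ has further components when \eqref{eq:range} fails.

For (i) we do not perturb a nef class. The first tool is that semistability can be tested on a K3 surface fixed by automorphisms acting trivially on $\Ho^2(X)$. For odd $n$ there is such a surface on which all $F_y$ are semistable. For even $n$ we apply the test to Markman's relative extension bundles instead, which are therefore projectively hyperholomorphic for every polarization. We build tensor powers of the $F_y$ out of families of these bundles and use a vanishing theorem of Verbitsky's type. This excludes destabilizing subsheaves of rank at least two. A destabilizing line bundle would give a divisor of small degree over which the universal subscheme is reducible, and further vanishing results rule this out. Part (iii) rests on a Bogomolov inequality with a correction term from the Hilbert--Chow divisor.

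\subsection{Structure of the paper}

Section \ref{sec:vanishing} contains the vanishing results. Section \ref{sec:stability} proves stability, and Section \ref{sec:moduli} describes the moduli space. We work over $\CC$. Stability of sheaves means slope stability unless stated otherwise. Tensor products, duals and restrictions of complexes are derived.

\section{Vanishing of cohomology groups}\label{sec:vanishing}

\subsection{Tautological bundles and the universal ideal}

Let $\cZ\subset A\times X$ be the universal subscheme, with ideal sheaf $\cI$ and projections $p\colon\cZ\to A$ and $q\colon\cZ\to X$. Thus $L^{(n)}=q_*p^*L$. We often omit pullbacks from the notation. We write $\cR=\cO_A^{(n)}$. This is a sheaf of algebras, and $Q$ is its trace free part. The prime divisor $B\subset X$ of non-reduced subschemes has class $2\delta$.

The Beauville--Bogomolov form extends the intersection form of $A$, with $\delta$ orthogonal to $\Ho^2(A)$ and $(\delta,\delta)=-2N$. For a polarization $H=h-t\delta$ we put
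\[
\deg\xi=(\xi,H)/t .
\]
By the Fujiki relation this is a positive multiple of $\xi\cdot H^{2n-1}$, and we use it to define the slope $\mu$. Since $c_1(F_y)=c_1(Q)=-\delta$, we have
\[
\deg\delta=2N,\qquad\deg B=4N,\qquad\mu(F_y)=-2,\qquad\mu(Q)=-2-2/n .
\]

\begin{lemma}\label{lem:open}
If a vector bundle $V$ with $c_1(V)=\pm\delta$ is semistable for every polarization, then it is stable for every polarization.
\end{lemma}

\begin{proof}
Let $E\subset V$ with $0<\rk E<\rk V$. The class $c_1(V)/\rk V-c_1(E)/\rk E$ is non-zero because $\delta$ is primitive. It is non-negative on the open ample cone, hence positive there.
\end{proof}

Let $\pi\colon A\times X\to X$ be the projection. For $L\in\hA$ we set $K_L=R\pi_*(\cI\otimes L)[1]$. There is an exact triangle
\begin{equation}\label{eq:triangle}
L^{(n)}\longrightarrow K_L\longrightarrow R\Gamma(A,L)\otimes\cO_X[1].
\end{equation}
Hence $K_L=L^{(n)}$ for $L\neq\cO_A$. The complex $K_{\cO}$ has two cohomology sheaves, $\cH^1=\cO_X$ and $\cH^0=\widetilde F$, where
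\begin{equation}\label{eq:univ}
0\longrightarrow Q\longrightarrow\widetilde F\longrightarrow\Ho^1(\cO_A)\otimes\cO_X\longrightarrow0 .
\end{equation}
The space $\Ho^0(\widetilde F)=\Ho^1(A\times X,\cI)$ is the kernel of $p^*\colon\Ho^1(\cO_A)\to\Ho^1(\cO_\cZ)$, which vanishes as $p$ is surjective. All this holds for $n=1$ too. For $n\geq2$, since $h^1(Q)=2$, it follows that \eqref{eq:univ} is the universal extension. So the non-split extensions of $\cO_X$ by $Q$ are the preimages $F_b\subset\widetilde F$ of the lines $b\subset\Ho^1(\cO_A)$.

\subsection{Hyperholomorphic bundles and fixed surfaces}

Let $\kappa$ be the Ricci flat K\"ahler form in the class $H$. The hyperk\"ahler structure gives an action of $SU(2)$ on forms and on cohomology.

\begin{definition}
We call a vector bundle \emph{hyperholomorphic} if it has a Hermitian metric whose curvature is the sum of an $SU(2)$-invariant form and a constant multiple of $\kappa\cdot\mathrm{id}$. (The usual term is \emph{projectively} hyperholomorphic.)
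\end{definition}

Line bundles and $\Omega_X$ are hyperholomorphic, and the property is preserved by duals and tensor products. By Verbitsky \cite[Theorem 2.5 and \S11]{Ve1}, a stable bundle $V$ is hyperholomorphic if the class $\ch_2(V)-c_1(V)^2/(2\rk V)$ is $SU(2)$-invariant. For line bundles the next lemma is due to Verbitsky \cite{Ve2}.

\begin{lemma}\label{lem:vanishing}
If $V$ is hyperholomorphic and $\mu(V)<0$, then $\Ho^i(V)=0$ for $i<n$.
\end{lemma}

\begin{proof}
As the metric is Ricci flat, the Bochner--Kodaira formula on $V$-valued $(0,i)$-forms reads
\[
\Delta_{\bar\partial}=(\nabla^{0,1})^*\nabla^{0,1}+\Theta_0+c\,i .
\]
Here $c$ is a positive multiple of $\mu(V)$, and the invariant part $\Theta_0$ of the curvature acts on forms by derivations. Let $\sigma$ be the holomorphic symplectic form. The invariant $2$-forms make up the Lie algebra $\mathfrak{sp}(n)$, which annihilates the parallel form $\bar\sigma$. So the first two terms commute with $\bar\sigma\wedge$. For harmonic $\varphi$ we get $\Delta_{\bar\partial}(\bar\sigma\wedge\varphi)=2c\,\bar\sigma\wedge\varphi$, hence $\bar\sigma\wedge\varphi=0$. For $i<n$ this forces $\varphi=0$.
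\end{proof}

The group $A[N]\rtimes\{\pm1\}$ acts on $X$, and it acts trivially on $\Ho^2(X)$.

\begin{lemma}\label{lem:restriction}
Let $W\subset X$ be a two-dimensional component of the fixed locus of a subgroup of $A[N]\rtimes\{\pm1\}$, and let $V$ be a vector bundle on $X$. If $V|_W$ is semistable with respect to $H|_W$, then $V$ is $H$-semistable.
\end{lemma}

\begin{proof}
The group preserves $\kappa$ and $\sigma$, so $W$ is a hyperk\"ahler submanifold. Invariant $2$-forms therefore restrict to anti-self-dual forms on $W$. It follows that $\xi|_W\cdot H|_W$ is a fixed positive multiple of $\deg\xi$, and that $\Omega_X|_W$ is polystable of slope $0$. So is its direct summand $N_W^\vee$.

A subsheaf $E\subset V$ of rank $r$ gives a non-zero section of $V'=\wedge^rV\otimes(\det E)^{-1}$. If it vanishes to order exactly $k$ along $W$, its leading term is a non-zero section of the semistable bundle $S^kN_W^\vee\otimes V'|_W$. Hence $\mu(V')\geq0$, that is, $\mu(E)\leq\mu(V)$.
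\end{proof}

\subsection{Relative extension bundles}

Let $v=(1,0,-N)$ be the Mukai vector of the sheaves $I_Z\otimes L$, where $Z\in A^{[N]}$ and $L\in\hA$. The ample cone of $X$ corresponds to a chamber of Bridgeland stability conditions on $A$. We need this in the following form.

\begin{theorem}[{\cite{MYY}, \cite[\S3]{Yo}}]\label{thm:Yo}
Let $H=h-t\delta$ be ample.
\begin{enumerate}[label=(\roman*)]
\item There is a stability condition $(\mathsf Z,\mathcal P)$ on $A$, in the $\CC$-orbit of one of the standard conditions $\sigma_{(\beta,\omega)}$, such that all $I_Z\otimes L$ are stable of phase $1$, and such that $\operatorname{Im}\mathsf Z(R\pr_{A*}(\cI|_{A\times C}))$ is a fixed positive multiple of $H\cdot C$ for all curves $C\subset X$.
\item If $a=(a_0,\gamma,a_4)$ is an integral algebraic Mukai vector with $a^2\geq0$, $(v-a)^2\geq0$ and $\langle a,v-a\rangle>0$, then $\gamma\cdot h\neq t(Na_0+a_4)$.
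\end{enumerate}
\end{theorem}

For $\cE\in D^b(A)$ we set $\Phi(\cE)=R\pi_*R\mathcal Hom(\cI,\cE)[1]$. We have $\Phi(L^{-1})=K_L^\vee$ by Serre duality, and $\Phi(\cO_z)=\cI_z^\vee[1]$, where $\cI_z=\cI|_{\{z\}\times X}$.

The bundles in the next result were studied by Markman. He proved the invariance of their characteristic class in \cite{Ma2}. In \cite{Ma1} he proved stability, for all K\"ahler classes, of the analogous sheaf on the square of a manifold of $K3^{[n]}$-type. Our proof of stability is different. For the fixed surface and the equivalence which it uses, compare \cite{KMO,BO}.

\begin{proposition}\label{prop:markman}
Let $\cE=I_{Z'}\otimes L$ with $Z'\in A^{[N]}\setminus X$ and $L\in\hA$. Then $V=\Phi(\cE)$ is a hyperholomorphic vector bundle of slope $1$ for every polarization.
\end{proposition}

\begin{proof}
For $Z\in X$ we have $\Hom(I_Z,\cE)=\Ext^2(I_Z,\cE)=0$, so $V$ is a vector bundle. Its Chern character is $\ch(\cR^\vee)+N\ch(\cI_z^\vee)$. Thus $\rk V=2N$ and $c_1(V)=\delta$.

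\textsc{Step 1.} We construct a fixed surface. By Gauss, $N-2$ is a sum of three triangular numbers. So there is a subscheme of length $N-2$ which is supported on $A[2]$ and is defined at each point by a power $\mathfrak m^j$ of the maximal ideal. Let $c\in A[2]$ be its sum, choose $e\in A$ with $Ne=c$, and let $Z_0$ be its translate by $e$. The involution $\jmath(x)=2e-x$ lies in $A[N]\rtimes\{\pm1\}$. It acts as $-1$ on the tangent space of the Hilbert scheme at $Z_0$, which is the sum of the spaces $\Hom(\mathfrak m^j/\mathfrak m^{j+1},\mathfrak m^{j-1}/\mathfrak m^j)$. Hence the subschemes $\{x,\jmath x\}\sqcup Z_0\in X$ are dense in a component $W$ of the fixed locus of $\jmath$. This surface is symplectic and birational to $A/\jmath$, so it is a K3 surface.

\textsc{Step 2.} The kernel $\cI|_{A\times W}$ defines a functor $\Xi\colon D^b(W)\to D^b_\jmath(A)$ to the equivariant derived category, which is the derived category of a Kummer surface \cite{BKR}. For $w\in W$ the groups $\Ext^i(I_w,I_w)^\jmath$ have dimensions $1,2,1$, the middle one being $T_wW$. For $w\neq w'$ we have $\Hom(I_w,I_{w'})=\Ext^2(I_w,I_{w'})=0$. The equivariant Euler characteristic is constant, so $\Ext^1(I_w,I_{w'})^\jmath=0$ as well. By \cite[Propositions 7.1 and 7.6]{Hu1}, $\Xi$ is an equivalence. Adjunction gives
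\[
\Xi^{-1}(\cE\oplus\jmath^*\cE)=V|_W[1].
\]

\textsc{Step 3.} The stability condition of Theorem \ref{thm:Yo}(i) is $\jmath$-invariant. By \cite{MMS} it induces one on $D^b_\jmath(A)$, in which an object is semistable exactly when its underlying object is. We transport it to $D^b(W)$ and keep the notation $(\mathsf Z,\mathcal P)$. All $\cO_w$ are stable of phase $1$, and $V|_W\in\mathcal P(0)$. By \cite[Lemma 10.1]{Br}, the first property implies that every coherent sheaf on $W$ lies in $\mathcal P((-1,1])$.

For a subsheaf $E\subset V|_W$, the triangle $(V|_W/E)[-1]\to E\to V|_W$ now gives $E\in\mathcal P((-1,0])$. Hence $\operatorname{Im}\mathsf Z(E)\leq0=\operatorname{Im}\mathsf Z(V|_W)$. By Theorem \ref{thm:Yo}(i), $\operatorname{Im}\mathsf Z(E)$ is a positive multiple of $H\cdot c_1(E)$ plus a multiple of $\rk E$. So $V|_W$ is semistable. By Lemmas \ref{lem:restriction} and \ref{lem:open}, $V$ is stable for every polarization.

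\textsc{Step 4.} Let $u_k$ be the component of $\ch(\cI)$ in $\Ho^*(A)\otimes\Ho^k(X)$. Then $u_0=v$ and $u_1=0$. The class $u_2$ has no component in $\Ho^0(A)\otimes\Ho^2(X)$, and its component in $\Ho^2(A)\otimes\Ho^2(X)$ represents minus the inclusion $\Ho^2(A)\subset\Ho^2(X)$. So $\pi_*(u_2^\vee u_2)$ is the class $\mathsf q_A\in\Ho^4(X)$ given by the dual of the intersection form of $A$. The complex $R\pi_*R\mathcal Hom(\cI,\cI)$ has cohomology sheaves $\cO_X$, $T_X\oplus\cO_X^4$, $\cO_X$. Grothendieck--Riemann--Roch gives
\[
c_2(X)=2\pi_*(vu_4)+\mathsf q_A,\qquad\ch_2(V)=-\pi_*(vu_4).
\]
Therefore $\ch_2(V)-\delta^2/(4N)=\frac12\bigl(\mathsf q_X-c_2(X)\bigr)$, where $\mathsf q_X=\mathsf q_A-\delta^2/(2N)$ is the dual of the Beauville--Bogomolov form. This class is $SU(2)$-invariant, so $V$ is hyperholomorphic.
\end{proof}

\subsection{Complexes built from hyperholomorphic bundles}

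\begin{definition}
For $c\in\mathbb R$ let $\cA_c$ be the smallest class of objects of $D^b(X)$ which contains the hyperholomorphic bundles of slope at most $c$, is closed under extensions and direct summands, and has the following property. If $T$ is smooth and projective and all fibers over $T$ of $\cC\in D^b(T\times X)$ lie in $\cA_c$, then $R\pr_{X*}\cC\in\cA_c$.
\end{definition}

\begin{lemma}\label{lem:classes}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item We have $\cA_c\otimes\cA_{c'}\subset\cA_{c+c'}$.
\item If $\cC\in\cA_c$ with $c<0$, then $\Ho^i(X,\cC)=0$ for $i<n$.
\item For every $L\in\hA$ we have $K_L^\vee[-1]\in\cA_1$ and $K_L\in\cA_{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds for bundles, and the three operations commute with tensoring by a fixed complex. Part (ii) holds for bundles by Lemma \ref{lem:vanishing}. It is preserved by the three operations, since a complex on $T$ whose fibers lie in degrees $\geq n$ lies itself in degrees $\geq n$.

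For (iii), fix $z\in A$. Choose $N-2$ further distinct points $Z''$ whose sum is not $-2z$. The unions of $Z''$ with the length two subschemes at $z$ form a $\PP^1$ in $A^{[N]}\setminus X$. Their ideals form a family
\[
0\longrightarrow\cE\longrightarrow I_{Z''\cup\{z\}}\boxtimes\cO_{\PP^1}\longrightarrow\cO_z\boxtimes\cO_{\PP^1}(1)\longrightarrow0,
\]
so the direct image of $\cE(-1)$ on $A$ is $\cO_z[-1]$. Applying $\Phi$ in the family gives a bundle $\mathcal V$ on $\PP^1\times X$ with $R\pr_{X*}\mathcal V(-1)=\cI_z^\vee$. Serre duality on $\PP^1$ gives $R\pr_{X*}\mathcal V^\vee(-1)=\cI_z[-1]$. By Proposition \ref{prop:markman},
\[
\cI_z^\vee\in\cA_1\qquad\text{and}\qquad\cI_z[-1]\in\cA_{-1}.
\]
With $T=A$ we obtain $K_L^\vee[-1]=R\pi_*(\cI^\vee\otimes L^{-1})\in\cA_1$. For a reduced $Z'\in A^{[N]}\setminus X$, the inclusion $I_{Z'}\otimes L^{-1}\subset L^{-1}$ gives a triangle
\[
\bigoplus_{z\in Z'}\cI_z[-1]\longrightarrow K_L\longrightarrow\Phi(I_{Z'}\otimes L^{-1})^\vee ,
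\]
which shows $K_L\in\cA_{-1}$.
\end{proof}

\begin{proposition}\label{prop:wedge}
Let $M$ be a line bundle on $X$.
\begin{enumerate}[label=(\roman*)]
\item $\Ho^0(\wedge^rF_y\otimes M)=0$ if $2\leq r\leq n$ and $\deg M<2r$.
\item $\Ho^i(\wedge^rQ\otimes M)=0$ if $i\in\{0,1\}$, $i<r\leq n$ and $\deg M<2r+2$.
\item $\Ho^0(F\otimes F\otimes M)=0$ if $\deg M<2$ and $F$ is $Q$ or $L^{(n)}$ with $L\neq\cO_A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be $Q$ or one of the $F_y$. We claim that there is a complex $\cC\in\cA_2$ with locally free cohomology sheaves, the lowest of which is $\cH^1(\cC)=F^\vee$. For $F=L^{(n)}$ take $K_L^\vee[-1]$. Otherwise $\widetilde F/F=U\otimes\cO_X$ for a quotient $U$ of $\Ho^1(\cO_A)$. By \eqref{eq:triangle} the quotient map is induced by a morphism $K_{\cO}\to U\otimes\cO_X$. Its dual gives a triangle
\[
K_{\cO}^\vee[-1]\longrightarrow\cC'\longrightarrow U^\vee\otimes\cO_X .
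\]
So $\cC'\in\cA_1$, and its cohomology sheaves are $\cH^0=\cO_X$ and $\cH^1=F^\vee$. The antisymmetric summand $\cC$ of $\cC'\otimes\cC'$ is as claimed.

The lowest cohomology sheaf of $\cC^{\otimes k}\otimes M(-\delta)$ is $(F^\vee)^{\otimes k}\otimes M(-\delta)$, in degree $k$. For $i\leq1$ its $\Ho^i$ injects into the hypercohomology in degree $k+i$. By Lemma \ref{lem:classes} this vanishes if $k+i<n$ and $2k+\deg M<2N$. Since $\wedge^rF=\wedge^kF^\vee(-\delta)$ for $k=\rk F-r$, we get (i) and (ii).

In (iii), the bundle is contained in the lowest cohomology sheaf $\cH^0$ of $K_L\otimes K_L\otimes M$, where $L=\cO_A$ if $F=Q$. So Lemma \ref{lem:classes} applies again.
\end{proof}

\begin{corollary}\label{cor:rank2}
The bundle $Q$ is stable. No subsheaf of $F_y$ of rank at least two has slope greater than $\mu(F_y)$. Moreover
\begin{equation}\label{eq:scalar}
\Ho^0(\cR\otimes M)=\Ho^0(M)\qquad\text{if }\deg M<4 .
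\end{equation}
\end{corollary}

\begin{proof}
For a subsheaf $E$ of rank $r$, apply Proposition \ref{prop:wedge} to $M=(\det E)^{-1}$. This gives $\mu(E)\leq-2-2/r$ if $E\subset Q$, and $\mu(E)\leq-2$ if $E\subset F_y$ and $r\geq2$. The last claim is the case $r=1$ of part (ii).
\end{proof}

\subsection{Negative powers of the relative canonical bundle}\label{ssec:omega}

Let $X^\circ\subset X$ be the locus of curvilinear subschemes. Its complement has codimension at least $3$, since punctual Hilbert schemes are irreducible \cite{Bri}. Over $X^\circ$ the subscheme $\cZ$ is a local complete intersection, and locally $\cR=\cO_X[x]/(f)$ with $f$ monic. Let
\[
\cZ_r=\{(x_1,\dots,x_r,Z)\mid Z\in X^\circ,\ x_i\in Z\text{ pairwise distinct}\},
\]
an open subscheme of the $r$-fold fiber product of $\cZ$ over $X$. Let $\omega_r$ be its relative dualizing line bundle over $X$. It is the product of the $r$ pullbacks of $\omega_1$, and $\omega_1^{-1}$ is the ideal of the ramification divisor $\{f'(x)=0\}$.

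\begin{proposition}\label{prop:omega}
Let $1\leq r\leq n-1$, $j\geq2$ and $\cL\in\Pic^0(A^r)$. Let $V$ be hyperholomorphic with $\mu(V)<jr$. Then
\[
\Ho^i(\cZ_r,\omega_r^{1-j}\otimes\cL\otimes V)=0\qquad\text{for }i=0,1.
\]
\end{proposition}

\begin{proof}
Put $J=jr$. Let $\cG\in D^b(A^J\times X)$ be the tensor product of $V$, of the $J$ pullbacks of $\cI$, and of any $L_1\boxtimes\dots\boxtimes L_J\in\Pic^0(A^J)$. By Lemma \ref{lem:classes},
\[
R\Gamma(\cG)=R\Gamma(X,K_{L_1}\otimes\dots\otimes K_{L_J}\otimes V)[-J]
\]
lies in degrees $\geq n+J$. Let $D\cong A^k$ be a partial diagonal of $A^J$. The direct image on $A^J$ of the Poincar\'e family parametrized by $\Pic^0(A^J/D)$ is $\cO_D[-2(J-k)]$. Hence $R\Gamma(D\times X,\cG)$ lies in degrees $\geq n-J+2k$.

Let $D^\circ\subset D$ be the complement of the smaller partial diagonals. We show by induction on $k$ that
\begin{equation}\label{eq:conf}
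R\Gamma(D^\circ\times X,\cG)\quad\text{lies in degrees }\geq n-J+k+1 .
\end{equation}
For $k=1$ we have $D^\circ=D$. Let $D'\cong A^{k'}$ be a smaller diagonal in $D$. The local cohomology of $\cO_D$ along $D'$ is a sheaf in degree $2(k-k')$. As the normal bundle is trivial, this sheaf has an exhaustive filtration with quotients $\cO_{D'}$. By induction, the local cohomology of $\cG|_{D\times X}$ along the stratum $D'^\circ\times X$ lies in degrees at least
\[
n-J+k'+1+2(k-k')\geq n-J+k+2 .
\]
The same bound follows for the union of these strata, and this proves \eqref{eq:conf}.

Now let $D\cong A^r$ be given by $r$ blocks of size $j$, and choose the $L_i$ so that their product restricts to $\cL$. Then $\cG|_{D\times X}$ has the direct summand
\[
\mathcal N=\pr_1^*(\wedge^j\cI)\otimes\dots\otimes\pr_r^*(\wedge^j\cI)\otimes\cL\otimes V,
\]
with derived exterior powers. Over $X^\circ$, the two-term Koszul resolution of $\cI$ gives $\wedge^j\cI=\omega_1^{1-j}[j-2]$. Since $\cZ$ is flat over $X$, the restriction of $\mathcal N$ to $D^\circ\times X^\circ$ is $\omega_r^{1-j}\otimes\cL\otimes V[J-2r]$. Locally $\mathcal N$ is a complex of vector bundles in degrees $\geq-J$. The part of its support over $X\setminus X^\circ$ has codimension at least $2r+3$, so its local cohomology there lies in degrees $\geq2r+3-J$. For $i\leq1$ the group in the statement therefore equals $\Ho^{i+2r-J}(D^\circ\times X,\mathcal N)$. It vanishes by \eqref{eq:conf}, because $i+r\leq n$.
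\end{proof}

\section{Stability for all polarizations}\label{sec:stability}

In this section we prove the following result. Together with Corollary \ref{cor:rank2} it gives Theorem \ref{thm:main}(i).

\begin{theorem}\label{thm:stable}
Every $F_y$ is stable for every polarization.
\end{theorem}

By Lemma \ref{lem:open} it is enough to prove semistability. For odd $n$ this is Proposition \ref{prop:odd}. For even $n$, Corollary \ref{cor:rank2} leaves only saturated subsheaves of rank one. These are line bundles, and they are treated in Propositions \ref{prop:taut} and \ref{prop:ext}.

\subsection{Stability for odd $n$}

\begin{proposition}\label{prop:odd}
If $N=2m$, then every $F_y$ is $H$-semistable.
\end{proposition}

\begin{proof}
Let $\phi\colon A\to A'$ be the quotient by a subgroup of order $m$. Taking preimages embeds the Kummer surface $W=K_1(A')$ in $X$, as a component of the fixed locus of $\ker\phi$. The bundle $\phi_*L$ is the sum of the $m$ line bundles $L'$ with $\phi^*L'\cong L$. Hence $K_L|_W$ is the sum of the corresponding complexes $K_{L'}$, compatibly with \eqref{eq:triangle}. So $F_y|_W$ is a sum of $m$ bundles $V$ of rank two. Each is either $L'^{(1)}$ with $L'\neq\cO_{A'}$, or the preimage of a line in the sequence \eqref{eq:univ} for $K_1(A')$. In both cases $V$ is invariant under $A'[2]$, and
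\[
c_1(V)=-\delta_W,\qquad c_2(V)=0,\qquad\Ho^0(V)=0,
\]
where $2\delta_W$ is the sum of the sixteen exceptional curves. By Lemma \ref{lem:restriction} it suffices to show that $V$ is semistable.

The classes in $\NS(W)$ orthogonal to the exceptional curves are the classes $\beta_W$ induced by $\beta\in\NS(A')$, and $\beta_W^2=2\beta^2$; see \cite[Chapters 3 and 14]{Hu2}. We have $\delta_W^2=-8$ and $H|_W=(\phi_*h)_W-mt\delta_W$.

Suppose that $V$ is unstable, with maximal destabilizing subsheaf $\cO_W(-C)$. By uniqueness $C$ is invariant under $A'[2]$, so it has the same degree $k$ on all exceptional curves. Thus $C=\beta_W-k\delta_W$. Put $\gamma=\phi^*\beta$. The inequalities $c_2(V(C))\geq0$ and $(2C-\delta_W)\cdot H|_W<0$ become
\[
\gamma^2\geq2Nk(k+1),\qquad\gamma\cdot h<N(2k+1)t .
\]
If $\beta=0$ they force $k=0$, contradicting $\Ho^0(V)=0$. So $\beta\neq0$. On $A'\setminus A'[2]$ the pullback of $V$ is an extension of line bundles from $\Pic^0(A')$. Hence $2\beta$ is effective and $\gamma\cdot h>0$. We conclude that $\gamma\cdot h=N(2k+1)t'$ for some $0<t'<t$. The class $H'=h-t'\delta$ is ample.

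The Mukai vector $a=(k+1,\gamma,Nk)$ satisfies $\langle a,v\rangle=N$ and $(v-a)^2=a^2\geq0$. The Hodge index theorem and $h^2>2Nt'^2$ give $\gamma^2<N(2k+1)^2/2$, that is, $a^2<N/2$. So $\langle a,v-a\rangle>0$. This contradicts Theorem \ref{thm:Yo}(ii) for $H'$.
\end{proof}

\subsection{Divisors of small degree}

Let $P\subset A^N$ be the kernel of the summation map, with its action of $\sym=\sym_N$. Let $Y$ be the normalization of $X^\circ$ in the function field of $P$. In the local description of Section \ref{ssec:omega}, $Y$ is obtained by ordering the roots of $f$. It is smooth, and each transposition $(ik)$ fixes a prime divisor $\Delta_{ik}$. The cover $Y\to X^\circ$ is \'etale away from these divisors, which are the exceptional divisors of $Y\to P$. The pullback of $\omega_1$ by the $i$-th projection $Y\to\cZ_1$ is $\cO_Y(\sum_{k\neq i}\Delta_{ik})$.

Let $\iota$ be the involution induced by $-1$ on any of these spaces. We have $\Pic Y=\Pic P\oplus\bigoplus\ZZ\Delta_{ik}$, so $\cO_Y(\iota\Theta-\Theta)\in\Pic^0(P)$ for every divisor $\Theta$ on $Y$. We also have $\Pic^0(P)=\hA^N/\hA$. Since $N\geq3$,
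\begin{equation}\label{eq:fix}
(ik)\text{ fixes the class of }(L_1,\dots,L_N)\text{ if and only if }L_i=L_k .
\end{equation}

The variety $Y/\sym_{N-2}$ is the component of $\cZ_1\times_X\cZ_1$ other than the diagonal. Its ideal is locally generated by $(f(x_1)-f(x_2))/(x_1-x_2)$. It is the annihilator of the ideal of the diagonal, so it is $\mathcal Hom_\cR(\cR^\vee,\cR)=\omega_1^{-1}$. For $L\in\hA$ we thus have an exact sequence of vector bundles on $X^\circ$,
\begin{equation}\label{eq:two}
0\longrightarrow q_*(\omega_1^{-1}\otimes L^2)\longrightarrow L^{(n)}\otimes L^{(n)}\longrightarrow E_L\longrightarrow0,
\end{equation}
where $E_L$ is the direct image of $L\boxtimes L$ from $Y/\sym_{N-2}$.

\begin{lemma}\label{lem:two}
Let $\Theta$ be an effective $(\sym_2\times\sym_{N-2})$-invariant divisor on $Y$ containing no $\Delta_{ik}$. Assume $\cO_Y(\Theta)\cong M\otimes\cL$ with $\cL\in\Pic^0(P)$, $M\in\Pic X$ and $\deg M<2$. Then $\Theta$ is pulled back from $X$.
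\end{lemma}

\begin{proof}
By \eqref{eq:fix} we have $\cL=(L,L,\cO_A,\dots,\cO_A)$ for some $L$. An equation of $\Theta$ is invariant under $\sym_{N-2}$, as it vanishes on no $\Delta_{ik}$. So it is a section of $E_L\otimes M$. By Proposition \ref{prop:omega} with $r=1$ and $j=2$, it lifts to $L^{(n)}\otimes L^{(n)}\otimes M$. By Proposition \ref{prop:wedge}(ii) and (iii), we have $L=\cO_A$ and the lift lies in $\Ho^0(M)$.
\end{proof}

\begin{lemma}\label{lem:symmetric}
Let $G\subset X$ be a prime divisor with $\deg G<2$ such that $q^{-1}(G)$ is reducible. Then $\iota$ preserves every component of $q^{-1}(G)$.
\end{lemma}

\begin{proof}
We have $G\neq B$, so its pullback $\widetilde G$ to $Y$ is reduced. Fix a component $D$ of $q^{-1}(G)$. For a prime divisor $\Gamma\subset Y$, let $I(\Gamma)$ be the set of $i$ such that the $i$-th projection maps $\Gamma$ into $D$. If $\Gamma\subset\widetilde G$, this is a non-empty proper subset of $\{1,\dots,N\}$.

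For $k=0,1,2$ let $\Theta_k$ be the sum of the components $\Gamma$ of $\widetilde G$ with $|I(\Gamma)\cap\{1,2\}|=k$. Since $N\geq3$, we have $\Theta_k\neq\widetilde G$. By Lemma \ref{lem:two}, the divisor $\widetilde G-\Theta_k+\iota\Theta_k$ is pulled back from $X$. It contains one component of $\widetilde G$, hence all of them. So $\iota\Theta_k=\Theta_k$.

By symmetry, $I(\iota\Gamma)$ and $I(\Gamma)$ meet every pair of indices in the same number of elements. As $N\geq3$, they are equal. Thus $\iota D=D$.
\end{proof}

\subsection{Stability of tautological bundles for even $n$}

\begin{proposition}\label{prop:taut}
Let $N$ be odd and $L\neq\cO_A$. Then $L^{(n)}$ has no saturated subsheaf $M^{-1}$ with $\deg M<2$.
\end{proposition}

\begin{proof}
Such a subsheaf gives a section $s$ of $p^*L\otimes q^*M$. By saturation, its divisor $D$ does not contain the whole preimage of any prime divisor of $X$. The same holds for $\iota D$. Since $\iota^*L\cong L^{-1}$ and $\iota^*M\cong M$, the product $s\cdot\iota^*s$ is a section of $\cR\otimes M^2$. By \eqref{eq:scalar},
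\[
D+\iota D=q^*G
\]
for an $\iota$-invariant effective divisor $G$ with $\cO_X(G)\cong M^2$. As $\deg G<4$, it does not contain $B$. If $G=0$, then $M$ and $p^*L$ are trivial, which is false.

Let $G_0$ be a component of $G$, of multiplicity $e$. By the property of $D$ and $\iota D$ above, $q^{-1}(G_0)$ is reducible. We claim that $\deg G_0<2$. If $\iota G_0\neq G_0$, this follows from $G\geq G_0+\iota G_0$. If $\iota G_0=G_0$, then $\iota$ preserves some component of $q^{-1}(G_0)$, because $N$ is odd. So $e$ is even and $G\geq2G_0$.

By Lemma \ref{lem:symmetric}, $\iota$ preserves all components of $q^{-1}(G_0)$. Each of them then has multiplicity $e/2>0$ in $D$, a contradiction.
\end{proof}

\subsection{Stability of extension bundles for even $n$}

\begin{proposition}\label{prop:ext}
Let $N$ be odd. Then $F_b$ has no saturated subsheaf $M^{-1}$ with $\deg M<2$.
\end{proposition}

\begin{proof}
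Suppose that there is one. The composition $M^{-1}\to F_b\to\cO_X$ is non-zero by \eqref{eq:scalar}. It is not an isomorphism, since the extension does not split. Let $G\neq0$ be its divisor, regarded as a scheme. It does not contain $B$. Restricting the inclusion to $G$ gives
\[
s\in\Ho^0(G,Q\otimes M).
\]
By saturation, $s$ has non-zero value at the generic point of each component of $G$.

\textsc{Step 1.} We show that $s$ has exactly two eigenvalues. By Proposition \ref{prop:wedge}(ii) we have $\Ho^0(\wedge^2Q\otimes M^3)=\Ho^1(\wedge^2Q\otimes M^2)=0$. So $\Ho^0(G,\wedge^2Q\otimes M^3)=0$, and therefore $1\wedge s\wedge s^2=0$ in $\wedge^3\cR\otimes M^3|_G$.

Let $\Gamma\subset Y$ be a prime divisor over a component of $G$, and trivialize $M$ at its generic point. In the Artinian local ring of $Y\times_XG$ at $\Gamma$, the section $s$ becomes a tuple $(s_1,\dots,s_N)$ with sum zero. Some difference $s_i-s_k$ is a unit, and $(s_i-s_k)(s_i-s_l)(s_k-s_l)=0$ for all $l$. One of the last two factors is a unit, so the other vanishes. Hence
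\begin{equation}\label{eq:eigen}
s=\lambda\,(e_I-r/N),
\end{equation}
where $\lambda$ is a unit and $e_I$ is the indicator vector of a subset $I$ of size $r$. Since $N$ is odd, we may take $1\leq r<N/2$.

\textsc{Step 2.} Suppose that $r=1$ for all components of $G$. The sections
\[
w=\tfrac N{N-1}\tr(s^2)\quad\text{of }M^2|_G,\qquad u=\tfrac N{N-2}\bigl(s^2-\tfrac1N\tr(s^2)\bigr)\quad\text{of }\cR\otimes M^2|_G
\]
are equal to $\lambda^2$ and $\lambda s$ in the notation of \eqref{eq:eigen}. So the section
\[
s\otimes s+\tfrac1N(u\otimes1+1\otimes u)+\tfrac1{N^2}\,w\,(1\otimes1)
\]
of $\cR\otimes\cR\otimes M^2|_G$ is equal to $\lambda^2e_I\otimes e_I$. It is non-zero, and its off-diagonal entries vanish. As $G$ has no embedded points, \eqref{eq:two} shows that it is a section of $q_*\omega_1^{-1}\otimes M^2$ on $G\cap X^\circ$.

By Proposition \ref{prop:omega} we have $\Ho^1(\cZ_1,\omega_1^{-1}\otimes M)=0$, so this section lifts to $X^\circ$. We get a non-zero section of $q^*M^2$ which vanishes on the ramification divisor. By \eqref{eq:scalar} it comes from a section of $M^2$ vanishing on $B$. This is impossible, as $\deg M^2<\deg B$.

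So we may fix $\Gamma$, over a component $G_0$ of $G$, with $I=\{1,\dots,r\}$ and $2\leq r<N/2$. On the normalization $\widetilde\Gamma$, the difference $\lambda=s_1-s_N$ is a non-zero section of $M$.

\textsc{Step 3.} We claim that
\begin{equation}\label{eq:lambda}
\operatorname{div}(\lambda)\geq\sum_{i\leq r<k}\Delta_{ik}|_{\widetilde\Gamma}.
\end{equation}
It suffices to check this at a general point of a prime divisor of $\widetilde\Gamma$. The corresponding subscheme of $A$ is supported on at least $N-2$ points. So at most two of the divisors in \eqref{eq:lambda} pass through the point.

We work in the analytic local ring of $Y$, which is factorial. Let $\theta$ define the branch of $\Gamma$ given by our point, and let $d_{ik}$ define $\Delta_{ik}$. Lifting $s$ locally on $X$ extends the $s_i$ to functions which are permuted by the stabilizer of the point. If $i$ and $k$ are both in $I$ or both outside $I$, then $\theta$ divides $s_i-s_k$. Otherwise $s_i-s_k$ restricts to $\pm\lambda$. If $\Delta_{ik}$ passes through the point, then $d_{ik}$ divides $s_i-s_k$ and $(ik)^*\theta-\theta$. In particular it divides $(ik)^*\theta$ on $\widetilde\Gamma$. There are three cases.
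\begin{itemize}
\item Only $\Delta_{ik}$ occurs. We use that $d_{ik}$ divides $s_i-s_k$.
\item Two divisors $\Delta_{ik},\Delta_{il}$ with a common index occur. Then $\theta$ divides $s_l-s_k$. So $s_i-s_k$ is divisible by the coprime elements $d_{ik}$ and $(il)^*\theta$.
\item Two divisors $\Delta_{ik},\Delta_{jl}$ with four distinct indices occur, where $i,j\in I$. Then $s_i-s_l=(ik)^*(s_k-s_l)=(jl)^*(s_i-s_j)$ is divisible by $(ik)^*\theta$ and by $(jl)^*\theta$. These are coprime. Otherwise $(ik)(jl)$ would preserve $\Gamma$, and hence the smaller block $I$ of the partition defined by $s$.
\end{itemize}
In each case \eqref{eq:lambda} follows.

\textsc{Step 4.} Let $T\subset\cZ_r$ be the pullback of the divisor $G_0$. Its dualizing sheaf is $\omega_r(G_0)|_T$. Let $U\subset\widetilde\Gamma$ be the open set where the first $r$ points are distinct. The natural map $\nu\colon U\to T$ is finite, and $\nu^*\omega_r$ is given by the right hand side of \eqref{eq:lambda}. Thus $\lambda$ is a section of $\nu^*(\omega_r^{-1}\otimes M)$.

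Since $(\Omega_X^{2n-1})^\vee\cong\Omega_X$, the pullback of $(2n-1)$-forms from $X$ is a non-zero section $\eta$ of $\omega_U\otimes\Omega_X$. For $j\geq2$, the trace map $\nu_*\omega_U\to\omega_T$ sends $\lambda^j\eta$ to an element of
\[
\Ho^0\bigl(T,\ \omega_r^{1-j}\otimes M^j(G_0)\otimes\Omega_X\bigr).
\]
This element is non-zero, because $\eta$ and $\lambda=\frac N{N-r}s_1$ are generically pulled back from $\nu(U)$. On the other hand $\deg M<2\leq r\leq n-1$, so $j\deg M+\deg G_0<jr$ for large $j$. Proposition \ref{prop:omega} then gives
\[
\Ho^0(\cZ_r,\omega_r^{1-j}\otimes M^j(G_0)\otimes\Omega_X)=0=\Ho^1(\cZ_r,\omega_r^{1-j}\otimes M^j\otimes\Omega_X).
\]
So the group of sections on $T$ vanishes. This contradiction proves the proposition, and with it Theorem \ref{thm:stable}.
\end{proof}

\section{Description of the moduli space}\label{sec:moduli}

\subsection{The connected component}

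\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We argue as in \cite{KRZ1}. By Theorem \ref{thm:stable} the family defines a morphism $\bA\to\cM_H$. By Theorem \ref{thm:KRZ}(i) it is injective, and the tangent spaces of $\cM_H$ along its image have dimension $2$. The image is a projective surface, so it is a smooth connected component. By Zariski's main theorem, $\bA$ maps isomorphically onto it.
\end{proof}

\subsection{The correction term in the Bogomolov inequality}

Let $\HC\colon X\to P/\sym$ be the Hilbert--Chow morphism. A subscript $*$ denotes the locus where at least $N-1$ of the points are distinct. The map $\tau\colon Y_*\to P_*$ is the blowup of the diagonals, and $g\colon Y_*\to X_*$ is the quotient by $\sym$.

Following Stapleton \cite{St}, a reflexive sheaf $F$ on $X$ determines an equivariant reflexive sheaf $F_P$ on $P$, which is the pullback of $F$ away from the diagonals. For an equivariant reflexive sheaf $V$ on $P$ we put $V^\flat=(g_*\tau^*V)^\sym$. This operation is exact on vector bundles. Let $a(V)$ be the multiplicity of the eigenvalue $-1$ of a transposition on the fiber of $V$ at a general point of its diagonal. Near the fiber of $\HC$ over such a point we have analytically
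\[
V^\flat\cong\cO^{\,\rk V-a(V)}\oplus\cO(-\delta)^{a(V)} .
\]
There $V^\flat$ is relatively globally generated, $\HC_*V^\flat$ is reflexive, and $R^1\HC_*V^\flat=0$.

Let $\ell(F)$ be the length of $\bigl((\HC_*F)^{\vee\vee}/\HC_*F\bigr)\oplus R^1\HC_*F$ at the generic point of $\HC(B)$, and put
\[
d(F)=a(F_P)+4\ell(F)\in\ZZ_{\geq0}.
\]
This is a local Chern class of the kind studied in \cite{La}. For $\gamma\in\Ho^4(X)$ let $\langle\gamma\rangle=c\int_X\gamma h^{2n-2}$. By the Fujiki relation we can choose $c>0$ so that
\[
\langle\xi^2\rangle=(\xi,\xi)+(2n-2)(\xi,h)^2/h^2\qquad\text{for }\xi\in\Ho^2(X).
\]
For $\gamma\in\Ho^4(P)$ let $\langle\gamma\rangle=\frac c{N!}\int_P\gamma h_P^{2n-2}$, where $h_P$ is the ample class induced by $h$.

\begin{lemma}\label{lem:defect}
Let $F$ be reflexive of rank $r$, with $c_1(F)=\alpha-m\delta$ and $\alpha\in\NS(A)$. Then
\[
\langle\ch_2F\rangle=\langle\ch_2F_P\rangle-N\,d(F)\qquad\text{and}\qquad d(F)\geq m^2/r .
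\]
\end{lemma}

\begin{proof}
Cut $P/\sym$ by $2n-2$ general divisors in a large multiple of $h$. We get a surface in $P_*/\sym$ with, say, $k$ nodes. Its preimages in $X$, $P$ and $Y$ are smooth, and $F$ and $V=F_P$ are locally free along them. We compute on these surfaces.

The cokernel of $g^*V^\flat\to\tau^*V$ is trivial of rank $a(V)$ on each of the $kN!/2$ exceptional $(-1)$-curves. Hence $\ch_2V^\flat=\ch_2V/N!-k\,a(V)/4$. We have $\HC_*V^\flat=(\HC_*F)^{\vee\vee}$, so $\chi(V^\flat)-\chi(F)=k\,\ell(F)$. The first Chern classes of $F$ and $V^\flat$ differ by $(-2)$-curves, so Riemann--Roch gives $\ch_2F=\ch_2V^\flat-k\,\ell(F)$. Thus $\ch_2F=\ch_2V/N!-k\,d(F)/4$. On the surface $\delta^2=-k/2$, while $\langle\delta^2\rangle=-2N$. This gives the first formula.

Applying it to $F$ and to $\mathcal End\,F$ gives $0\leq d(\mathcal End\,F)=2(r\,d(F)-m^2)$.
\end{proof}

In particular $\langle\ch_2\cR\rangle=-N$.

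\subsection{Classification of semistable sheaves}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Let $F$ be torsion free and $H$-semistable with $\ch F=\ch\cR$. Put $V=(F^{\vee\vee})_P$.

\textsc{Step 1.} We show that $V$ is $h_P$-semistable with $\langle\ch_2V\rangle=0$, and that $d(F^{\vee\vee})=1$. The Harder--Narasimhan filtration of $V$ is equivariant. It induces a filtration of $F$ with torsion free factors $E_i$, say of rank $r_i$ and with $c_1(E_i)=\alpha_i-m_i\delta$. We have $\sum\alpha_i=0$ and $\sum m_i=1$, and the numbers $\nu_i=\alpha_i\cdot h/r_i$ are strictly decreasing. Put
\[
d=\sum d(E_i^{\vee\vee})\geq\sum m_i^2/r_i>0 .
\]
As $h$ is nef, $\langle\ch_2E_i\rangle\leq\langle\ch_2E_i^{\vee\vee}\rangle$. Lemma \ref{lem:defect}, the Bogomolov inequality on $P$ and the Hodge index theorem give
\begin{equation}\label{eq:bog}
N(d-1)\leq\sum\frac{\langle\alpha_i^2\rangle}{2r_i}\leq\frac{2n-1}{2h^2}\sum r_i\nu_i^2 .
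\end{equation}
The $H$-semistability of $F$ gives, for every $k$,
\begin{equation}\label{eq:partial}
0\leq\sum_{i\leq k}\alpha_i\cdot h\leq2t\sum_{i\leq k}(Nm_i-r_i),
\end{equation}
with equalities for the last $k$. Abel summation yields $\sum r_i\nu_i^2\leq2Nt\sum m_i\nu_i$. By Cauchy--Schwarz, $\sum r_i\nu_i^2\leq4N^2t^2d$. Now \eqref{eq:range} and \eqref{eq:bog} give $N(d-1)<d$, so $d=1$.

It follows that one $m_i$ is $1$ and the others are $0$. By \eqref{eq:partial} we get $|\alpha_i\cdot h|<2Nt$ for all $i$. Suppose $\alpha_i\neq0$. By \eqref{eq:range} neither $\alpha_i$ nor $-\alpha_i$ is effective, so $\alpha_i^2\leq-2$. Hence $\langle\alpha_i^2\rangle\leq-2+(2n-2)/N<0$. The first inequality in \eqref{eq:bog} therefore forces all $\alpha_i$ to vanish. So the filtration is trivial, and $0\leq\langle\ch_2V\rangle\leq0$ by Lemma \ref{lem:defect} and the Bogomolov inequality.

\textsc{Step 2.} By Simpson \cite[Theorem 2]{Si}, a semistable reflexive sheaf whose $\ch_1$ and $\ch_2$ have degree zero is an iterated extension of stable bundles with vanishing Chern classes. These are unitary flat, so on $P$ they are line bundles in $\Pic^0(P)$. Thus $V$ is a homogeneous bundle,
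\[
V=\bigoplus_{\cL\in\Pic^0(P)}\cL\otimes U_\cL\qquad\text{with }U_\cL\text{ unipotent}.
\]
From $d=1$ we get $a(V)=1$ and $\ell(F^{\vee\vee})=0$. So $F^{\vee\vee}$ and $V^\flat$ have the same direct image at the generic point of $\HC(B)$. Relative global generation gives $V^\flat\subset F^{\vee\vee}$ at the generic point of $B$. Both have first Chern class $-\delta$, hence $F^{\vee\vee}|_{X_*}=V^\flat$. Since $F$ is semistable of negative slope, we obtain:
\begin{itemize}
\item[$(*)$] every non-zero equivariant homogeneous subbundle $V'\subset V$ has $a(V')=1$.
\end{itemize}
Indeed $c_1(V'^\flat)=-a(V')\delta$. In particular the $\cL$ occurring in $V$ form a single $\sym$-orbit.

\textsc{Step 3.} Suppose that this orbit contains $\cL=(L_1,\dots,L_N)\neq\cO_P$. By \eqref{eq:fix}, transpositions act non-trivially on the orbit. Each pair of summands exchanged by a transposition contributes $\rk U_\cL$ to $a(V)=1$. So $\rk U_\cL=1$, the orbit has $N$ elements, and each transposition moves exactly two of them. Counting shows that exactly $N-1$ transpositions move $\cL$. By \eqref{eq:fix}, we may take $\cL=(L,\cO_A,\dots,\cO_A)$ with $L\neq\cO_A$. Then $V$ is induced from an $\sym_{N-1}$-linearization of $\cL$. This is the natural one, since its twist by the sign would give $a(V)=N-1$. Hence $V^\flat=L^{(n)}|_{X_*}$.

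\textsc{Step 4.} Otherwise $V$ is unipotent. Taking global sections repeatedly, we find an equivariant filtration with factors $\cO_P\otimes R_1,\cO_P\otimes R_2,\dots$, where the $R_i$ are irreducible representations and $\cO_P\otimes R_1\subset V$. By $(*)$, transpositions act on $R_1$ as reflections, and the other $R_i$ are trivial. As $\sym$ is generated by $N-1$ transpositions, $\dim R_1\leq N-1$.

Let $\rho$ be the standard representation. The space $\Ho^1(\cO_P)=\Ho^1(\cO_A)\otimes\rho$ has no invariants, so $V/(\cO_P\otimes R_1)$ is equivariantly trivial. The resulting extension does not split, by $(*)$. Hence $(\rho\otimes R_1)^\sym\neq0$, so $R_1=\rho$. Thus $V^\flat$ is an extension of $\cO_{X_*}$ by $(\cO_P\otimes\rho)^\flat=Q|_{X_*}$, and it is non-split by semistability.

Since $P\setminus P_*$ has codimension $4$, the space $\Ho^1(X_*,Q)=(\Ho^1(\cO_{P_*})\otimes\rho)^\sym$ has dimension $2$. Since $X\setminus X_*$ has codimension $2$, the restriction map from $\Ho^1(X,Q)$ is injective, hence bijective. So $V^\flat=F_b|_{X_*}$ for some $b$.

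In both cases $F^{\vee\vee}\cong F_y$ for some $y\in\bA$. The sheaf $F^{\vee\vee}/F$ has zero Chern character, so $F\cong F_y$. Thus the component of part (ii) is all of $\cM_H$.
\end{proof}

\end{document}
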